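\documentclass[nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Einstein-Cartan pseudoscalaron inflation from the Planck density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the onset of inflation in Einstein-Cartan gravity with a nonlinear function $\Delta(z)$ of the Holst invariant, without assuming slow roll, isotropy or spatial flatness. For every convex $\Delta$ with $z\Delta_z\ge p\Delta$ and $p>3/2$, we prove that a Bianchi I--VIII universe released on the steep side of the potential, at any density and with any amount of shear, curvature and ordinary matter, inflates for at least $3\pi(p-1)/(2p|\gamma|)-O(\ln|\gamma|^{-1})$ $e$-folds. Here $\gamma$ is the small Barbero-Immirzi parameter. The solution joins the flat inflationary trajectory up to exponentially small errors. For $p>(3+\sqrt3)/2$ the same holds for closed Bianchi IX universes above a radius that, at the Planck density, is of order the Planck length. The two thresholds and the leading term of the $e$-fold count are optimal.
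\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cosmic inflation \cite{Starobinsky,Guth,Linde82} accounts for the large-scale flatness and isotropy of the Universe and for the spectrum of its primordial perturbations. Measurements of the cosmic microwave background (CMB) favour single-field potentials with a plateau, at a height that is typically $V_0\sim10^{-10}M_P^4$. Such a low scale raises a question about how inflation begins. A universe that emerges near the Planck density must be diluted by ten orders of magnitude before the plateau matters. In the meantime it may recollapse, or the inflaton may gain enough speed to run through the plateau \cite{GP,ISL}.

Einstein-Cartan gravity offers a geometric candidate for the inflaton. A nonlinear function of the Holst invariant makes one component of the torsion dynamical \cite{BJMT,PS,Salvio22}. Di Marco, Orazi and Pradisi \cite{DOP} showed that a power $p$ of this invariant gives the resulting pseudoscalaron a finite plateau, bounded by an exponential wall. They obtained viable predictions for $p=2,3,4$ by integrating the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) equations near the slow-roll trajectory. Later work has enlarged the class of Lagrangians \cite{HHM1,KT,Racioppi}, confronted it with recent CMB data \cite{Salvio25,HHM2,DUZ} and developed the reheating stage \cite{DBDOP,MMN}. To our knowledge, it has not been shown that the slow-roll trajectory of these models is reached from high-density initial data. The closest study in torsion gravity is a numerical analysis of a different, two-field model \cite{AM}.

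Two groups of earlier results are relevant to this question. First, the idea that an exponential wall can connect the Planck density to a plateau is due to Dimopoulos and Artymowski \cite{DA} and to Linde \cite{Linde17}, and was developed in \cite{KL}. It rests on the behaviour of exact exponentials $e^{\lambda\phi/M_P}$, for which the special slopes $\lambda=\sqrt2$ and $\lambda=\sqrt6$ are well known \cite{Halliwell,DKS}. Second, Wald's no-hair theorem \cite{Wald} has been extended to exponential and other runaway potentials \cite{KM,Rendall}. These theorems describe the limit of infinite time, whereas the pseudoscalaron plateau is used up in a finite time. Finite-time estimates for other potentials, and the remark that anisotropy adds friction, can be found in \cite{MS,CM}.

In this paper we follow the exact homogeneous equations from arbitrarily high density to the end of the plateau. We treat a class of functions $\Delta$ that contains the powers of \cite{DOP} and their sums with positive coefficients, and we obtain four results. (i) For $p>3/2$ and Bianchi types I--VIII, the number of inflationary $e$-folds obeys the explicit bound \eqref{main}, whose leading term is optimal. The bound does not depend on the initial density, shear, curvature or matter content. (ii) The bound also holds for type IX if the initial curvature, relative to the initial density $\rho_i$, is below a suitable power of $V_0/\rho_i$. We find the critical exponent, which is $1/4$ for $p=2$ and zero for $p\ge(3+\sqrt3)/2$. (iii) All these solutions join a single flat trajectory on the part of the plateau probed by the CMB. The predictions of \cite{DOP} therefore hold for all of them. (iv) With the canonical measure on flat FLRW data, the fraction that inflates is at least $1/2$ in the limit of high initial density.

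Section \ref{sec:EC} recalls the pseudoscalaron action and bounds the slope of its potential. Section \ref{sec:model} sets up the homogeneous equations. Section \ref{sec:pre} treats the descent along the wall, and Section \ref{sec:inf} the passage over the plateau. Section \ref{sec:range} proves that the thresholds are sharp and estimates the measure of successful data. We conclude in Section \ref{sec:end}.

We set $\hbar=c=1$ and $M_P=(8\pi G_N)^{-1/2}=1$, and use the signature $(-,+,+,+)$. A dot is a derivative with respect to cosmic time, and the subscript $i$ marks initial values.

\section{Einstein-Cartan gravity and the pseudoscalaron potential}
\label{sec:EC}

Let $\mathcal R$ and $\mathcal R'=\varepsilon^{\mu\nu\rho\sigma}\mathcal R_{\mu\nu\rho\sigma}$ be the scalar curvature and the Holst invariant of a metric-compatible connection with torsion. We consider
\begin{equation}
S=\int d^4x\,e\left[\frac12\mathcal R+\frac1{4\gamma}\mathcal R'+\Delta(\mathcal R')\right]+S_m ,
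\end{equation}
where $e$ is the vierbein determinant and the matter action $S_m$ does not depend on the torsion. We use the following result of \cite{PS,DOP}. Where $\Delta_{zz}\ne0$, this theory is classically equivalent to General Relativity with the same matter and a canonical, minimally coupled field $\phi$. The potential of $\phi$ is given in terms of $z=\mathcal R'$ by
\begin{equation}
V=z\Delta_z-\Delta,\qquad \sinh X=\frac1\gamma+4\Delta_z,\qquad X=\sqrt{\frac23}\,\phi+\text{const}.
\label{dual}
\end{equation}
We take $\gamma=-g$ with $0<g<1$. The opposite sign follows by parity.

Inflation takes place on the branch $z>0$. For $p>1$ we say that $\Delta$ belongs to the class $\mathcal C_p$ if it is $C^1$ on an interval $[0,z_{\max})$, possibly infinite, is $C^2$ in its interior, and satisfies
\begin{equation}
\Delta(0)=\Delta_z(0)=0,\qquad \Delta_{zz}>0,\qquad \lim_{z\to z_{\max}}\Delta_z=\infty,\qquad z\Delta_z\ge p\,\Delta .
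\label{class}
\end{equation}
The class contains $\xi z^p$ with $\xi>0$, and every finite sum of powers not smaller than $p$ with positive coefficients. The Born-Infeld function $\xi(1-\sqrt{1-z^2/z_0^2})$ belongs to $\mathcal C_2$.

Eq.~\eqref{dual} reads $1+g\sinh X=4g\Delta_z$. It maps the branch one-to-one onto $X>-X_w$, where $\sinh X_w=1/g$. The vacuum lies at $X=-X_w$. We call the region $X\ge X_w$ the wall, and set $V_0=V(X=0)$. Differentiating Eq.~\eqref{dual} gives $dV/dX=z\cosh X/4$, so the logarithmic slope of the potential is
\begin{equation}
\ell(X)\equiv\frac{d\ln V}{dX}=\frac{z\Delta_z}{z\Delta_z-\Delta}\,m(X),\qquad m(X)=\frac{g\cosh X}{1+g\sinh X}.
\end{equation}
Since $0\le\Delta\le z\Delta_z/p$, we obtain
\begin{equation}
m\le\ell\le\bar\ell\equiv n\,m,\qquad n=\frac p{p-1}.
\label{slope}
\end{equation}
The pure power has $V=V_0(1+g\sinh X)^n$ and $\ell=\bar\ell$. It is thus the steepest member of its class.

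We shall need the identities
\begin{equation}
\frac{d\ln m}{dX}=\tanh X-m,\qquad 1-m=\frac{1-ge^{-X}}{1+g\sinh X}.
\label{mprop}
\end{equation}
They show that $d\ln\bar\ell/dX\le1$ everywhere, that $\bar\ell$ decreases with $X$ for $X\le0$, and that $\bar\ell<n$ for $X\ge0$. On the wall $m\ge1/2$, so $V$ grows without bound.

\section{Homogeneous cosmological model}
\label{sec:model}

Consider a spacetime of any Bianchi type, with $\phi=\phi(t)$. Let $a^3$ be the volume element, $H=\dot a/a$, $\Sigma^2=\Sigma_{ij}\Sigma^{ij}$ the squared shear, and $\rho=\dot\phi^2/2+V$ the pseudoscalaron density. The matter density and mean pressure, measured by observers normal to the homogeneous slices, are assumed to obey
\begin{equation}
-\rho_m/3\le P_m\le\rho_m .
\end{equation}
This follows from the strong and dominant energy conditions, and allows tilt and anisotropic stress. As is customary, we assume that the matter develops no singularity of its own while $H$, $\Sigma$, $\phi$ and $\dot\phi$ remain bounded. Without matter this is automatic.

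The constraint, Raychaudhuri and Klein-Gordon equations are
\begin{gather}
3H^2=\rho+\rho_m+\tfrac12\Sigma^2-\tfrac12\,{}^{(3)}\!R,\qquad \ddot\phi+3H\dot\phi+V_\phi=0,\\
3\ddot a/a=V-\dot\phi^2-F,\qquad F\equiv\Sigma^2+\tfrac12(\rho_m+3P_m).
\end{gather}
The spatial curvature satisfies ${}^{(3)}\!R\le6k/a^2$ \cite{Wald}. Here $k=0$ for types I--VIII and $k=1$ for type IX, where $a$ is the radius of the round sphere with the same volume.

It is convenient to normalize all quantities to $\rho$ rather than to $H$. We define
\begin{equation}
v=\frac{\dot\phi}{\sqrt{2\rho}}=\tanh y,\qquad h=H\sqrt{\frac3\rho},\qquad \kappa=\frac{3k}{a^2\rho},\qquad d\tau=\sqrt{\frac\rho3}\,dt .
\end{equation}
Using $V=\rho(1-v^2)$, the field equations give
\begin{gather}
\frac{dX}{d\tau}=2v,\qquad \frac{dy}{d\tau}=-3hv-\ell,\qquad \frac{d\ln a}{d\tau}=h,\qquad\frac{d\ln\rho}{d\tau}=-6hv^2,
\label{sys1}\\
\frac{dh}{d\tau}=(1-h^2)(1-3v^2)-\frac F\rho,\qquad \frac{d\kappa}{d\tau}=-2h(1-3v^2)\kappa,
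\label{sys2}\\
\frac{3\ddot a}{a\rho}=1-3v^2-\frac F\rho .
\label{acc}
\end{gather}
Since $0\le F\le2\rho_m+\Sigma^2$, the constraint implies
\begin{equation}
0\le\frac F\rho\le\frac{2\rho_m+\Sigma^2}{\rho}\le2D,\qquad D\equiv h^2-1+\kappa .
\label{constraint}
\end{equation}
In particular, an expanding universe has $h\ge1$ for types I--VIII, and $h^2\ge1-\kappa$ for type IX. Eqs.~\eqref{sys1} and \eqref{sys2} also give Wald's monotonicity property in the form
\begin{equation}
\frac{d}{d\tau}\left[(h^2-1)\rho a^2\right]=-2hFa^2\le0\qquad(h\ge 0).
\label{wald}
\end{equation}
When the field descends we write $\sigma=-v\ge0$ and $w=-y\ge0$, so that
\begin{equation}
\frac{dX}{d\tau}=-2\sigma,\qquad\frac{dw}{d\tau}=\ell-3h\sigma,\qquad\sigma=\tanh w .
\label{desc}
\end{equation}

\section{Preinflationary phase}
\label{sec:pre}

Let $\Delta\in\mathcal C_p$ with $p>3/2$, that is $1<n<3$. We can then choose two numbers $\bar\sigma$ and $h_0$ such that
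\begin{equation}
\frac1{\sqrt3}\le\bar\sigma<1,\qquad \frac12\le h_0\le1,\qquad 3h_0\bar\sigma\ge n ,
\label{choice}
\end{equation}
and we set $\mu=1-1/(3\bar\sigma^2)\ge0$. We call initial data \emph{admissible} if
\begin{equation}
H_i>0,\qquad X_i\ge X_w,\qquad |v_i|\le\bar\sigma,\qquad \kappa_i\left(\frac{\rho_i}{V_0}\right)^{\mu}\le1-h_0^2 .
\label{adm}
\end{equation}
There is no upper limit on the initial density, shear or matter content. For types I--VIII the last condition is empty, and one may take $h_0=1$.

We first show that, as long as $X\ge0$, admissible data remain in the region
\begin{equation}
|v|\le\bar\sigma,\qquad \kappa\le1-h_0^2,\qquad h\ge h_0 .
\label{trap}
\end{equation}
While $|v|\le\bar\sigma$ and $h>0$, Eqs.~\eqref{sys1} and \eqref{sys2} give
\begin{equation}
\frac{d}{d\tau}(\kappa\rho^\mu)=2h\left(\frac{v^2}{\bar\sigma^2}-1\right)\kappa\rho^\mu\le0 .
\end{equation}
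For $X\ge0$ we have $\rho\ge V_0$, and hence $\kappa\le1-h_0^2$. Eq.~\eqref{constraint} then gives $h\ge h_0$, so the expansion cannot stop. The solution could therefore leave the region only through $|v|=\bar\sigma$. At $v=\bar\sigma$ one has $dy/d\tau<0$. At $v=-\bar\sigma$ one has $dy/d\tau\ge3h_0\bar\sigma-\ell>0$, because $\ell<n$. Both boundaries repel, and Eq.~\eqref{trap} follows.

The descent takes a finite time. Indeed, $X$ is bounded above because $V\le\rho_i$. On a compact range of $X$ that excludes the vacuum, $\rho$ and $\ell$ have positive lower bounds, and $h$ is bounded above by Eq.~\eqref{wald}. The equation for $y$ then drives $v$ below a negative constant in a finite time. The field cannot turn back, since $dy/d\tau<0$ at $v=0$. The same argument will apply on the plateau.

For closed universes the last condition in Eq.~\eqref{adm} distinguishes two regimes. If $n<\sqrt3$, that is
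\begin{equation}
p>p_c\equiv\frac{3+\sqrt3}2\simeq2.37,
\end{equation}
we may choose $\bar\sigma=1/\sqrt3$ and $h_0=n/\sqrt3$. Then $\mu=0$, and expanding data on the wall are admissible whenever
\begin{equation}
\dot\phi_i^2\le V_i,\qquad a_i\ge\frac{3}{\sqrt{(3-n^2)\rho_i}} .
\label{planck}
\end{equation}
The plateau scale has dropped out, so at $\rho_i=1$ a radius of order the Planck length suffices. If instead $3/2<p\le p_c$, we take $\bar\sigma$ slightly above $n/3$ and $h_0=n/(3\bar\sigma)$. The exponent $\mu$ then comes arbitrarily close, from above, to
\begin{equation}
\mu_c=1-\frac3{n^2}=1-\frac{3(p-1)^2}{p^2}.
\label{muc}
\end{equation}

For types I--VIII the restriction on the initial velocity can be removed. A climbing field, whatever its speed, comes to rest higher on the wall, and at that moment the data are admissible. For a field that descends with $v_i<-\bar\sigma$, take $\bar\sigma>n/3$ and consider
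\begin{equation}
J=a^3\sqrt\rho\left(v+\frac n3\right),\qquad \frac{dJ}{d\tau}=a^3\sqrt\rho\,(1-v^2)(hn-\ell).
\end{equation}
For an exact exponential in flat FLRW, $J$ is a first integral (compare the general solution in \cite{SB}). Here it is nondecreasing on the wall, because $h\ge1$ and $\ell<n$. As long as $v<-\bar\sigma$ and $X\ge X_w$, the inequality $J\ge J_i$ gives
\begin{equation}
\left(\frac a{a_i}\right)^3<\frac{3-n}{3\bar\sigma-n}\sqrt{\frac{\rho_i}{V_0}} .
\end{equation}
Moreover $X_i-X\le2\ln(a/a_i)$. The data therefore become admissible before the field leaves the wall, for every initial velocity, provided that
\begin{equation}
X_i\ge X_w+\frac13\ln\frac{\rho_i}{V_0}+\frac23\ln\frac{3-n}{3\bar\sigma-n}.
\label{fast}
\end{equation}
For the pure power this asks, up to a constant factor, that the potential carry a fraction $(V_0/\rho_i)^{1-n/3}$ of the initial pseudoscalaron energy.

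\section{Inflationary phase}
\label{sec:inf}

We define the plateau as the interval $|X|\le X_1$, and introduce two constants, by
\begin{equation}
g\cosh X_1=\frac{h_0}{n+h_0},\qquad \bar w=\tanh^{-1}\bar\sigma,\qquad \tau_a=\frac2{h_0}\left(\bar w-\tanh^{-1}\tfrac12\right).
\end{equation}
We assume that $g$ is small enough for $X_1$ to exist and to satisfy
\begin{equation}
X_1\ge2\tau_a+\bar w .
\label{smallg}
\end{equation}
The definition implies $X_1<X_w$, together with
\begin{equation}
\bar\ell\le h_0\quad\text{on the plateau},\qquad \bar\ell(X_1)\ge\frac{nh_0}{n+2h_0}.
\end{equation}
Let $\tau=0$ be the time at which an admissible solution reaches $X_1$. Below, $C$ and $c$ denote positive constants that depend only on $p$, $\bar\sigma$ and $h_0$.

The field first slows down. By Eq.~\eqref{smallg} it remains at $X\ge0$ until $\tau_a$, so Eq.~\eqref{trap} applies. While $\sigma\ge1/2$, Eq.~\eqref{desc} gives $dw/d\tau\le-h_0/2$. Hence $\sigma\le1/2$ by the time $\tau_a$. From then on $\kappa$ cannot increase, which keeps $h\ge h_0$, and this in turn keeps $\sigma\le1/2$ over the whole plateau.

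Curvature, shear and matter then decay. For $\tau\ge\tau_a$ we have $1-3\sigma^2\ge1/4$, and Eq.~\eqref{sys2} yields
\begin{equation}
\kappa\le(1-h_0^2)\,e^{-h_0(\tau-\tau_a)/2},\qquad \int_0^\tau\kappa\,d\tau'\le I\equiv(1-h_0^2)\left(\tau_a+\frac2{h_0}\right).
\label{kappa}
\end{equation}
If $h>1$ at some time, then $h>1$ at all earlier times by Eq.~\eqref{wald}. Following \cite{Wald}, write $h=\coth\chi$ with $\chi>0$. Eq.~\eqref{sys2} gives $d\chi/d\tau\ge1/4$, so that $\chi\ge(\tau-\tau_a)/4$ however large $h$ was initially. In all cases, therefore,
\begin{equation}
D\le\sinh^{-2}\left(\frac{\tau-\tau_a}4\right)+\frac34\,e^{-(\tau-\tau_a)/4}.
\label{hair}
\end{equation}
The right-hand side is smaller than $1/8$ for $\tau\ge\tau_a+10$. By Eqs.~\eqref{acc} and \eqref{constraint}, $\ddot a>0$ from that time until the field leaves the plateau.

We also need to compare the speed with the local slope. The ratio $q=\sigma/\bar\ell$ obeys
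\begin{equation}
\frac{dq}{d\tau}=(1-\sigma^2)\left(\frac\ell{\bar\ell}-3hq\right)+2\sigma q\,\frac{d\ln\bar\ell}{dX}\le1-\left(\frac{9h_0}4-1\right)q\qquad(\tau\ge\tau_a).
\end{equation}
For $\tau\le\tau_a$ the field has moved by at most $2\tau_a$, so $\bar\ell\ge e^{-2\tau_a}\bar\ell(X_1)$. Consequently, on the whole plateau,
\begin{equation}
\sigma\le Q\,\bar\ell,\qquad Q=\max\left\{\frac{n+2h_0}{nh_0}\,e^{2\tau_a},\ \frac4{9h_0-4}\right\}.
\label{Q}
\end{equation}

To count the $e$-folds we introduce the shifted field $Y$ and the slow-roll $e$-fold function $\mathcal N$ of \cite{DOP},
\begin{equation}
Y=X-\frac23w,\qquad \mathcal N(X)=\frac3{2n}\left[\frac1g\tan^{-1}(\sinh X)+\ln\cosh X\right],\qquad\frac{d\mathcal N}{dX}=\frac3{2\bar\ell}.
\end{equation}
The shift absorbs the inertia of the field. Without any approximation, Eq.~\eqref{desc} gives
\begin{equation}
-\frac{d\,\mathcal N(Y)}{d\tau}=\frac{\ell(X)+3(1-h)\sigma}{\bar\ell(Y)} .
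\label{clock}
\end{equation}
Let $\tau_f$ be the first time at which $Y=-X_1$. Up to that time both $X$ and $Y$ lie on the plateau. Since $1-h\le\kappa$, the numerator in Eq.~\eqref{clock} is at most $\bar\ell(X)(1+3Q\kappa)$. By Eq.~\eqref{mprop}, the ratio $\bar\ell(X)/\bar\ell(Y)$ is at most $1$ for $X\le0$, and at most $e^{2w/3}$ for $X>0$. The function $e^{2w/3}$ is convex in $\sigma$, and hence
\begin{equation}
e^{2w/3}\le1+\Lambda\sigma,\qquad\Lambda=\frac{e^{2\bar w/3}-1}{\bar\sigma}.
\end{equation}
With $\theta$ the step function, it follows that
\begin{equation}
-\frac{d\,\mathcal N(Y)}{d\tau}\le1+\Lambda\,\sigma\,\theta(X)+3Qe^{2\bar w/3}\kappa .
\end{equation}
We integrate this inequality from $0$ to $\tau_f$, using $Y(0)\ge X_1-2\bar w/3$, $\int\sigma\theta(X)\,d\tau\le X_1/2$ and Eq.~\eqref{kappa}. The result is a lower bound on $\tau_f$. The number of $e$-folds between $\tau_a+10$ and $\tau_f$ is $\int h\,d\tau\ge\tau_f-\tau_a-10-I$.

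This proves our main result. \emph{Let $\Delta\in\mathcal C_p$ with $p>3/2$, and assume Eqs.~\eqref{choice} and \eqref{smallg}. Then every solution with admissible data, of any Bianchi type, has an uninterrupted stage of accelerated expansion whose number of $e$-folds satisfies}
\begin{equation}
N\ge\mathcal N\!\left(X_1-\tfrac23\bar w\right)-\mathcal N(-X_1)-\frac\Lambda2X_1-\tau_a-10-\left(1+3Qe^{2\bar w/3}\right)I .
\label{main}
\end{equation}
Now $\tan^{-1}(\sinh X)=\pi/2-O(e^{-X})$, while $e^{-X_1}=O(g)$ and $X_1\le\ln(2/g)$. The bound therefore implies
\begin{equation}
N\ge\frac{3\pi(p-1)}{2p\,|\gamma|}-\frac\Lambda2\ln\frac1{|\gamma|}-C .
\label{mainasym}
\end{equation}
Table \ref{tab} evaluates Eq.~\eqref{main} for $\gamma=-10^{-2}$, a value that fits current CMB data for $p=2$ \cite{DBDOP}. The guaranteed duration is more than three times the $60$ $e$-folds usually required.

\begin{table}[ht]
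\begin{ruledtabular}
\begin{tabular}{ccccc}
$p$ & $3\pi/(2ng)$ & $N$, types I--VIII & $N$, type IX & sufficient $a_i\sqrt{\rho_i}$, type IX\\ \hline
2 & 236 & $>215$ & $>205$ & $220$\\
3 & 314 & $>290$ & $>280$ & $3.5$\\
4 & 353 & $>330$ & $>300$ & $2.8$
\end{tabular}
\end{ruledtabular}
\caption{The closed formula \eqref{main} at $g=10^{-2}$, rounded down and valid for every $\Delta\in\mathcal C_p$. For types I--VIII we take $h_0=1$ and $\bar\sigma=\max\{n/3,1/\sqrt3\}$. For type IX we take $h_0=n/\sqrt3$ if $p=3,4$ and $h_0^2=0.94$ if $p=2$, with $\bar\sigma=n/(3h_0)$. The radius for $p=2$ assumes $\rho_i/V_0=10^{10}$. The other entries do not depend on $\rho_i$.}
\label{tab}
\end{table}

The leading term of Eq.~\eqref{mainasym} cannot be increased. Take the pure power and the flat FLRW solution without matter released from rest at $X_w$. The right-hand side of Eq.~\eqref{clock} is then $\bar\ell(X)/\bar\ell(Y)$. On the plateau $|d\ln\bar\ell/dX|\le2$, so this ratio is at least $e^{-4w/3}\ge1-C\sigma$. Hence $\tau_f\le\mathcal N(X_1)-\mathcal N(-X_1)+CX_1$. Before $\tau=0$, and between $\tau_f$ and the arrival at the vacuum, the field covers a distance at most $C$ with $\ell\ge c$. This adds at most $C$ $e$-folds. At the vacuum $\ddot a<0$, so the accelerated stage lasts $3\pi/(2ng)+O(\ln g^{-1})$ $e$-folds.

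It remains to show that the initial data are forgotten before the observable scales leave the horizon. For a general $\Delta\in\mathcal C_p$, let a star denote the flat solution without matter released from rest at $X_w$. It is admissible, so all the above estimates apply to it as well. Take $g$ small. On $0\le X\le2$, Eq.~\eqref{Q} gives $\sigma\le Cg$, so the passage from $X=2$ to $X=1$ takes a time at least $c/g$. By Eqs.~\eqref{kappa} and \eqref{hair},
\begin{equation}
D+\kappa+|h-1|\le Ce^{-c/g}\qquad(-X_1\le X\le1).
\label{hairsmall}
\end{equation}

We now adapt the Hamilton-Jacobi attractor argument of \cite{SB}. As a function of $X$, the quantity $u=\sqrt\rho$ obeys $du/dX=\frac32h\sqrt{u^2-V}$. Subtracting the same equation for $u_*$, we find
\begin{equation}
\frac{d(u-u_*)}{dX}=\frac32A\,(u-u_*)+\frac32(h-1)u\sigma,\qquad A=\frac{u+u_*}{u\sigma+u_*\sigma_*}\ge\frac1{Q\bar\ell}.
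\end{equation}
We integrate downwards from $X=1$. Since $\int_0^1A\,dX\ge c/g$, the initial difference is suppressed by $e^{-c/g}$ at $X\le0$. The source term is controlled by Eq.~\eqref{hairsmall}. Furthermore, $u$ and $u_*$ are both comparable to $\sqrt{V_0}$ in this range, because $V(1)/V(-X_1)\le C$ by Eq.~\eqref{slope}. After lowering $c$ to absorb the length of the interval, we get $|u/u_*-1|\le Ce^{-c/g}$.

The velocities follow from $\sigma^2=1-V/u^2$. On the plateau $\ell\ge m\ge2g/3$, so Eq.~\eqref{desc} gives $\sigma,\sigma_*\ge cg$ for $X\le1$. Comparing the two solutions at the same field value, we conclude that
\begin{equation}
\left|\frac H{H_*}-1\right|+\left|\frac{\dot\phi}{\dot\phi_*}-1\right|+\frac{\Sigma^2+\rho_m+|{}^{(3)}\!R|}{H^2}\le Ce^{-c/|\gamma|}\qquad(-X_1\le X\le0).
\label{conv}
\end{equation}
By the Klein-Gordon equation, $\ddot\phi/(H\dot\phi)$ agrees to the same accuracy.

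This is the range that matters for the CMB. For the pure power, the slow-roll formulae of \cite{DOP} (see also \cite{HHM2}) reduce at small $g$ and fixed $\omega=2ngN_e/3$ to
\begin{equation}
\sinh X\simeq-\cot\omega,\qquad n_s\simeq1-\frac{2\omega\cot\omega}{N_e},\qquad r\simeq\frac{12\,\omega^2}{N_e^2\sin^2\omega},
\end{equation}
where $N_e$ counts the $e$-folds before the end of inflation. At this order the observed red tilt places the pivot scale at $X<0$. With the usual vacuum state for subhorizon modes, all admissible universes thus share the predictions of the flat solution.

\section{Range of the initial conditions}
\label{sec:range}

We now specialize to the pure power, without matter or shear. We show that the restrictions on $p$ and on the curvature are necessary, and we estimate how large the set of successful data is.

Suppose first that $p\le3/2$, so that $n\ge3$, and release a flat FLRW universe from rest at $X_i$. Eq.~\eqref{desc} gives
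\begin{equation}
-\frac{dw}{dX}=\frac{\ell\coth w-3}2\ge-\frac32(1-m)_++\frac\ell2(\coth w-1),
\end{equation}
where $(\cdot)_+$ is the positive part. By Eq.~\eqref{mprop}, the integral $K=\frac32\int_{-X_w}^\infty(1-m)_+\,dX$ is finite. Along the descent, therefore, $w$ never falls by more than $K$ below an earlier value.

Fix any $W>0$. If $w\le W$ on the whole wall, then $\ell\ge3/2$ there implies
\begin{equation}
W\ge-K+\tfrac34(\coth W-1)(X_i-X_w).
\end{equation}
This fails for large $X_i$. Thus $w$ exceeds $W$ somewhere on the wall, and stays above $W-K$ down to the vacuum. Choosing $\tanh(W-K)>1/\sqrt3$, we see that the field crosses the entire plateau with $\ddot a<0$. The threshold $p=3/2$ is sharp.

Suppose next that $3/2<p<p_c$, and release an expanding closed FLRW universe from rest. Now $h^2=1-\kappa$, and $\zeta=\tanh^{-1}h$ obeys $d\zeta/d\tau=1-3\sigma^2$. Choose $\sigma_1$ and $n'$ with $\sqrt3<3\sigma_1<n'<n$, and define $X_a$ by $g\sinh X_a=n'/(n-n')$. Then $\ell\ge n'$ for $X\ge X_a$, and $V(X_a)=V_0[n/(n-n')]^n$.

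Assume that the expansion continues until $X$ has fallen to $X_a$. During this time $dw/d\tau\ge n'-3\sigma$. Hence $\sigma$ reaches $\sigma_1$ within a time $T=\tanh^{-1}\sigma_1/(n'-3\sigma_1)$, and does not fall below it again. Up to that moment $X$ decreases by at most $2T$ and $\zeta$ increases by at most $T$. Afterwards
\begin{equation}
\frac{d\zeta}{dX}=\frac{3\sigma^2-1}{2\sigma}\ge\frac{3\sigma_1^2-1}{2\sigma_1}.
\end{equation}
Since $\zeta$ is still nonnegative at $X_a$, and $\zeta_i\le\frac12\ln(4/\kappa_i)$, we obtain
\begin{equation}
\frac1n\ln\frac{\rho_i}{V(X_a)}\le X_i-X_a\le2T+\frac{\sigma_1}{3\sigma_1^2-1}\left(\ln\frac4{\kappa_i}+2T\right).
\end{equation}
A necessary condition for reaching the plateau without a halt of the expansion is therefore
\begin{equation}
\kappa_i\le C'\left(\frac{V_0}{\rho_i}\right)^{\mu'},\qquad\mu'=\frac{3\sigma_1^2-1}{n\sigma_1},
\end{equation}
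where $C'$ depends only on $n$, $n'$ and $\sigma_1$. As $\sigma_1\to n/3$, the exponent $\mu'$ tends to $\mu_c$ from below. Section \ref{sec:pre} showed that exponents just above $\mu_c$ suffice, so Eq.~\eqref{muc} gives the exact critical exponent. In particular, no condition independent of $\rho_i/V_0$, such as Eq.~\eqref{planck}, can hold for $p<p_c$.

Finally, consider flat FLRW data with $\Delta=\xi|z|^p$ and $p>3/2$, so that $V=V_0|1+g\sinh X|^n$ on both sides of the vacuum. Fix $\bar\sigma>n/3$ and a value of $g$ that obeys Eq.~\eqref{smallg}. On the curve $\rho=\rho_i$ of the $(\phi,\dot\phi)$ plane, the canonical measure \cite{GHS,RC} is proportional to
\begin{equation}
|\dot\phi|\,d\phi\ \propto\ \sqrt{1-V/\rho_i}\;dX .
\end{equation}
The two walls make its total mass finite. Let $L=\ln(\rho_i/V_0)$ be large. The allowed range is $|X|\le L/n+O(1)$, and the weight differs from one by at most $V/\rho_i$, whose integral is $O(1)$. Counting both signs of $\dot\phi$, the total mass is $4L/n+O(1)$.

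By Eq.~\eqref{fast}, descending data with $X_i\ge L/3+O(1)$ become admissible. For climbing data, $d\ln\rho/dX=-3v\ge-3$. If $X_i\ge-L/3+K'$, it follows that $\rho\ge V_0e^{3K'-3X}$ throughout the climb. For a suitable $K'$ independent of $L$, this exceeds $V(X)$ at every $X\le X_w$, because $V\le2^nV_0e^{n|X|}$ and $n<3$. Such a field cannot stop before it reaches the wall, and so it also becomes admissible. The fraction $P$ of data for which Eq.~\eqref{main} holds thus satisfies
\begin{equation}
P\ge\frac{(L/n-L/3)+(L/n+L/3)+O(1)}{4L/n+O(1)}=\frac12-O\!\left(\frac1L\right).
\end{equation}

\section{Conclusions and Prospects}
\label{sec:end}

We have shown that pseudoscalaron inflation does not require the field to be placed on the slow-roll trajectory of a flat universe. A single inequality on the Lagrangian, $z\Delta_z\ge p\Delta$ with $p>3/2$, ensures that admissible homogeneous data of arbitrarily high density use almost the whole plateau. Higher powers of the Holst invariant with positive coefficients preserve this inequality, so they cannot spoil the bound \eqref{main}.

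The exponent $p$ controls what happens before inflation. For $p\le3/2$ a field released high enough overshoots the plateau. For $3/2<p<p_c$ it does not, but closed universes must start with a curvature below the power \eqref{muc} of $V_0/\rho_i$. For $p>p_c$, which includes the models with $p=3$ and $p=4$, a closed universe of Planck size is enough.

Our results are classical and concern homogeneous solutions, with matter that does not source torsion. They take the action at face value up to the initial density, and the estimate of $P$ depends on the choice of measure. It would be valuable to extend the analysis to large inhomogeneities and to fermionic spin densities. The estimates use only the slope bound \eqref{slope}, so the method should also apply to other plateaus bounded by exponential walls, such as those of \cite{KL}.

\end{document}
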